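\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Asymptotically sharp lower bounds for local and periodic $r$-identifying codes in the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in a graph is $r$-identifying if the balls of radius $r$ meet it in nonempty and pairwise different sets. It is local $r$-identifying if the sets are only required to differ for adjacent centres. The optimal density of an $r$-identifying code in the square grid is known to lie asymptotically between $3/(8r)$ and $2/(5r)$. We determine the asymptotic constant in two settings. First, for every $r$ the optimal density of a local $r$-identifying code lies between $1/(3r+2)$ and $1/(3r)$. Second, among the $r$-identifying codes that have a period within distance $o(r)$ of $(2r,0)$, the optimal density is $(2/5+o(1))/r$. Thus the construction of Honkala and Lobstein (2002) cannot be improved asymptotically by such codes. The constant for unrestricted $r$-identifying codes remains open.
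\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with the shortest path distance $d$, and let $r$ be a positive integer. We write $B_r(u)=\{x\in V \mid d(u,x)\le r\}$. A \emph{code} is a nonempty set $C\subseteq V$, its members are \emph{codewords}, and the \emph{$I$-set} of a vertex $u$ is $I_r(u)=B_r(u)\cap C$. A codeword \emph{separates} two vertices if it belongs to exactly one of their $I$-sets. The first notion below goes back to Karpovsky \emph{et al.} \cite{kcl} and the second to Herva \emph{et al.} \cite{hll}.

\begin{definition}
Suppose that all the $I$-sets of a code $C$ are nonempty. Then $C$ is \emph{$r$-identifying} if $I_r(u)\ne I_r(v)$ whenever $u\ne v$. It is \emph{local $r$-identifying} if $I_r(u)\ne I_r(v)$ whenever $u$ and $v$ are adjacent.
\end{definition}

The \emph{square grid} $G_S$ has the vertex set $\Z^2$, and the distance in it is the $\ell_1$-distance. With $Q_n=\{-n,\dots,n\}^2$, the \emph{density} of a code is
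\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]
A vector $\bt\in\Z^2$ is a \emph{period} of $C$ if $C+\bt=C$.

For $r=1$, the optimal density of an identifying code in $G_S$ is $7/20$ \cite{bhl}. For $r=2$, the lower bounds $6/37$ and $6/35$ were obtained by Martin and Stanton \cite{ms} and by Junnila \cite{jun}, and constructions for small radii can be found in \cite{chl,hl}. For general $r$, Charon \emph{et al.} \cite{chhl} proved the lower bound $3/(8r+4)$. Honkala and Lobstein \cite{hl} constructed codes of density $2/(5r)$ for even $r$ and $2r/(5r^2-2r+1)$ for odd $r$. To our knowledge, the constants $3/8$ and $2/5$ are still the best published ones; see the survey \cite{hjl}. Local identifying codes in the grids were studied for $r=1$ in \cite{hll}, where larger radii were proposed as a topic for further research. For these codes, counting edges gives the lower bound $1/(4r+2)$, and the upper bound $(2/5+o(1))/r$ is inherited from \cite{hl}.

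In this paper, we prove two asymptotically sharp results.
\begin{itemize}
\item Every local $r$-identifying code in $G_S$ has density at least $1/(3r+2)$, and there is one with density $1/(3r)$. (Theorems~\ref{LocalThm} and \ref{LocalConstr})
\item Every $r$-identifying code in $G_S$ with a period at distance at most $j$ from $(2r,0)$ has density at least
\[
\frac{2}{5r+O\bigl(\sqrt{(j+1)r}\,\bigr)},
\]
and for $j=4$ and $r\ge7$ there is one with density at most $2/(5r-10)$. (Theorems~\ref{PeriodicThm} and \ref{PeriodicConstr})
\end{itemize}
The second result assumes only one period, and the code is otherwise arbitrary. For example, it covers every code with a period $(\ell,0)$ where $\ell$ divides $2r$ or $0<\ell=o(r)$. We have not been able to remove this assumption. Hence we do not determine the constant for all $r$-identifying codes, although we conjecture that it is $2/5$.

The two lower bounds have a common source: the boundaries of the balls have to cross each other many times, and every crossing is wasteful. In Section~\ref{Frames}, identification is restated as a covering problem for these boundaries. In Section~\ref{Local}, the crossings are counted with a variant of the share of Slater \cite{slater}, which is also the main tool in \cite{jun}. In Section~\ref{Periodic}, they are counted with the running maximum of a height function. The matching constructions are given in Section~\ref{Constructions}. No computer searches are needed.

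\section{Lower bounds using frames} \label{Frames}

Throughout the paper, $L=2r+1$. We redraw the grid so that the balls become squares. In the new picture, the elements of $\Z^2$ are called \emph{points}, the unit segments joining them \emph{links}, and the unit squares \emph{cells}. A cell is denoted by its lower left corner. The cell $(x,y)$ is \emph{black} if $x\equiv y\pmod 2$ and \emph{white} otherwise.

The vertex $(u_1,u_2)$ of $G_S$ is represented by the black cell $(u_1+u_2,\,u_2-u_1)$. This is a bijection from the vertices onto the black cells, and it turns $d$ into the $\ell_\infty$-distance. The ball around a codeword $c$ therefore consists of the black cells of a square
\[
[a,a+L]\times[b,b+L],\qquad a\equiv b\pmod 2 .
\]
We write $c=(a,b)$ and call the boundary of this square the \emph{frame} of $c$. A frame has $4L$ points and $4L$ links. It consists of four \emph{sides}, each having $L+1$ points.

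Every point is a corner of exactly two black cells, and these represent adjacent vertices. In this way the points correspond bijectively to the edges of $G_S$. A link is \emph{open} if it lies on no frame.

\begin{lemma} \label{FrameLemma}
\emph{(i)} A code separates all pairs of adjacent vertices if and only if every point lies on a frame.

\emph{(ii)} If a code is $r$-identifying, then at most one of the four links of any white cell is open.
\end{lemma}
\begin{proof}
If a point is not on the frame of $c$, then the four cells around it are all inside or all outside the square of $c$. If it is on the frame but is not a corner, then one of its two black cells is inside and the other is outside. The same holds at a corner, because the four corner cells of the square are black. This proves (i).

If two links of a white cell are open, then the two black cells behind these links lie in the same squares as the white cell. Hence they have the same $I$-set, which proves (ii).
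\end{proof}

\begin{example} \label{Trivial}
There are two points and one white cell per vertex, and each link belongs to one white cell. Hence (i) gives $D(C)\ge 2/(4L)=1/(4r+2)$, and (ii) gives $D(C)\ge 3/(4L)=3/(8r+4)$. The latter is the bound of \cite{chhl}. Neither count takes into account that the sides come in the form of squares.
\end{example}

\section{The proof of the lower bound for local codes} \label{Local}

In this section, we only assume that every point lies on a frame. Each codeword will be given a weight at some points of its frame, in such a way that
\begin{itemize}
\item the weights of a codeword add up to at most $3L+1$ (Lemma~\ref{ShareLemma}), and
\item the weights at a point add up to at least $1$ (Lemma~\ref{PointLemma}).
\end{itemize}
The weights are defined in Section~\ref{Rules}, the bound is deduced in Section~\ref{LocalMain}, and the lemmas are proved in Section~\ref{LocalProofs}.

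\subsection{The rules of the discounting scheme} \label{Rules}

We first remove superfluous sides, regarding each side as a set of points that belongs to a specified codeword. On each horizontal or vertical line, go through the sides on that line in some order. Discard a side if it is contained in the union of the other sides on the line that are still present. The remaining sides are \emph{kept}. As a point lies on finitely many sides, the union on each line is unchanged. Among three intervals with a common point, one is contained in the union of the other two. Therefore
\begin{equation} \label{Two}
\text{a point lies on at most two kept horizontal and two kept vertical sides.}
\end{equation}
Let $K(c)$ be the set of points on the kept sides of $c$. We call $c$ \emph{complete} if all its four sides are kept.

Let $c=(a,b)$. For $b<y<b+L$, the set of points $\{(x,y)\mid a<x<a+L\}$ is an \emph{inner row} of $c$. It is \emph{empty} if it meets no horizontal side. \emph{Inner columns} and their emptiness are defined in the same way, using vertical sides. No codeword has both an empty row and an empty column, since their common point would lie on no frame.

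Every complete codeword $c=(a,b)$ now receives discounts at points of its frame.
\begin{itemize}
\item \emph{Rule 1.} Suppose that $c$ has no empty row and no empty column. For each inner row, at height $y$ say, some kept horizontal side meets the row. This side contains $(a,y)$ or $(a+L,y)$, and $c$ gets the discount $1/2$ at one such point. The inner columns are treated in the same way.

\item \emph{Rule 2.} Suppose that $c$ has an empty row, and fix one at height $y_c$. For each $x$ with $a<x<a+L$, choose a kept vertical side through $(x,y_c)$. If it belongs to $c'=(a',b')$, we say that $c$ \emph{selects} $c'$. Since the row is empty,
\begin{equation} \label{Inside}
b'<y_c<b'+L .
\end{equation}
The chosen side contains $(x,b)$ or $(x,b+L)$; let $z_1$ be one such point.
\begin{itemize}
\item[(a)] If $c'$ is not complete or $b'=b$, then $c$ gets the discount $1$ at $z_1$.
\item[(b)] Otherwise $0<|a-a'|<L$ and $0<|b-b'|<L$. The two frames then meet in exactly one further point $z_2$, which lies on a vertical side of $c$ and a horizontal side of $c'$ and is a corner of neither. Now $c$ gets the discount $1/2$ at each of $z_1$ and $z_2$.
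\end{itemize}

\item \emph{Rule 3.} If $c$ has an empty column, fix one at abscissa $x_c$ and apply Rule~2 with the two directions interchanged.
\end{itemize}
Let $\delta_c(z)$ be the total discount of $c$ at the point $z$. Codewords that are not complete get no discounts. The \emph{share} of $c$ is
\[
s(c)=\sum_{z\in K(c)}\bigl(1-\delta_c(z)\bigr).
\]

\subsection{The main theorem} \label{LocalMain}

\begin{lemma} \label{ShareLemma}
For every codeword $c$, all the values $\delta_c(z)$ belong to $\{0,1/2,1\}$, and $s(c)\le 3L+1$.
\end{lemma}

\begin{lemma} \label{PointLemma}
For every point $z$,
\[
\sum_{c\,:\,z\in K(c)}\bigl(1-\delta_c(z)\bigr)\ge 1 .
\]
\end{lemma}

\begin{thm} \label{LocalThm}
Every local $r$-identifying code $C$ in $G_S$ satisfies
\[
D(C)\ge\frac{1}{3r+2}.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{FrameLemma}(i), the frames cover all points. There are $4n(2n+1)$ edges of $G_S$ inside $Q_n$, and the corresponding points lie only on frames of codewords in $Q_{n+r}$. Summing Lemma~\ref{PointLemma} over these points and using Lemma~\ref{ShareLemma}, we get
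\[
4n(2n+1)\le\sum_{c\in C\cap Q_{n+r}}s(c)\le(6r+4)\,|C\cap Q_{n+r}| .
\]
Divide by $|Q_{n+r}|$ and let $n\to\infty$.
\end{proof}

\subsection{The proofs of the lemmas} \label{LocalProofs}

\begin{proof}[Proof of Lemma~\ref{ShareLemma}]
If $c$ is not complete, then $s(c)=|K(c)|\le 3L+1$. If $c$ is complete, then under each rule its discounts add up to $L-1$. Hence $s(c)=4L-(L-1)=3L+1$.

Under Rule~1, no point is discounted twice. Under Rule~2, the points $z_1$ of different columns are different, and they are non-corner points of the horizontal sides of $c$. The points $z_2$ lie on the vertical sides of $c$. Different columns select different codewords, and a codeword selected in case (b) has a kept horizontal side through $z_2$. By \eqref{Two}, a point therefore occurs as $z_2$ at most twice. Rule~3 is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{PointLemma}]
Let $M=\{c\mid z\in K(c)\}$, which is nonempty. If $\delta_c(z)=0$ for some $c\in M$, we are done. So assume that all members of $M$ have a positive discount at $z$. Then they are all complete, and $z$ is a corner of none of them. Moreover $|M|\ge2$, because discounts are given only at points on a kept side of another codeword. If two members of $M$ have the discount $1/2$, we are again done. It remains to rule out the case in which all members of $M$, with at most one exception, have the discount $1$.

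Let $c\in M$ have $\delta_c(z)=1$. This discount does not come from Rule~1. Neither does it come from case (a), since the selected codeword would then be a member of $M$ that is not complete or has $z$ as a corner. Hence it consists of two discounts of the type $z_2$. By symmetry, we may assume that $z$ is on a vertical side of $c=(a,b)$. Then $c$ has an empty row, and it has selected two codewords of $M$ whose horizontal sides pass through $z$.

At least one of these two, say $c'=(a',b')$, also has the discount $1$ at $z$. By the same reasoning, $c'$ has an empty column and has selected two codewords whose kept vertical sides pass through $z$. By \eqref{Two}, one of them is $c$. Thus $c$ and $c'$ select each other, and \eqref{Inside} and its counterpart in Rule~3 give
\[
b'<y_c<b'+L\qquad\text{and}\qquad a<x_{c'}<a+L .
\]
The point $(x_{c'},y_c)$ is then on the empty row of $c$ and on the empty column of $c'$. So it lies on no frame, a contradiction.
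\end{proof}

\section{The proof of the lower bound for periodic codes} \label{Periodic}

In this section, $C$ is an $r$-identifying code with a period $\bt$ such that $d(\bt,(2r,0))\le j$. All constants implied by $O(\cdot)$ are absolute. Put $J=j+1$. In the coordinates of Section~\ref{Frames}, the period is a vector $(p,-q)$ with
\[
|p-L|\le J,\qquad |q-L|\le J .
\]
We may assume that $J\le L/10$, since otherwise the bound we are aiming at follows from Example~\ref{Trivial}.

The period allows us to join the sides into staircases, and the staircases define a height function (Section~\ref{Height}). Its running maximum gives weights to the links. These weights are compared in two ways in Section~\ref{PeriodicMain}, using two lemmas that are proved in Section~\ref{PeriodicProofs}.

\subsection{The height function} \label{Height}

We use only the following two properties from Lemma~\ref{FrameLemma}:
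\begin{itemize}
\item[(A)] every point lies on a frame;
\item[(B)] every white cell has at most one open link.
\end{itemize}

We first show that $C$ may be assumed to have a second, independent period. Put $\zeta(a,b)=qa+pb$ and $N=n(p+q)$, and divide the plane into the bands $iN\le\zeta<(i+1)N$, $i\in\Z$. Each band is invariant under $(p,-q)$, and in one of them the density of $C$ is at most $D(C)$. Repeat the codewords of this band with the period $(n,n)$. Then add as codewords all the vertices whose $\zeta$-value is within $(L+1)(p+q)$ of a multiple of $N$.

The frames that can meet a given point or cell have their $\zeta$-values in an interval of length at most $(L+1)(p+q)$. If this interval lies in one band, the new code contains there a translate of the corresponding part of $C$. Otherwise it contains all the vertices with $\zeta$-values in the interval. Hence (A) and (B) are preserved. The new density is at most $D(C)+o(1)$ as $n\to\infty$.

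From now on, $C$ is doubly periodic and satisfies (A) and (B). Let $\rho=D(C)/2$ be the number of codewords per cell. We may assume that $\rho\le 2/(5L)$, as otherwise $D(C)>2/(5r+5/2)$ and there is nothing to prove.

Replace the four sides of each codeword $c=(a,b)$ by the four \emph{pieces}
\[
\begin{array}{ll}
\{a\}\times[b,b+q], & [a,a+p]\times\{b\},\\[2pt]
\{a+L\}\times[b+L-q,b+L],\quad & [a+L-p,a+L]\times\{b+L\}.
\end{array}
\]
A piece is obtained from a side by moving one end by at most $J$. The first two pieces of the codewords $c+i(p,-q)$, $i\in\Z$, form an infinite staircase that runs right and down. So do the last two.

Let $m(e)$ be the number of pieces containing the link $e$. A staircase enters a point from the left or from above, and leaves it to the right or downwards. Hence at every point
\begin{equation} \label{Balance}
m(\text{left link})+m(\text{upper link})=m(\text{lower link})+m(\text{right link}).
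\end{equation}
Let $e_1=(1,0)$ and $e_2=(0,1)$. By \eqref{Balance}, there is an integer-valued function $\varphi$ on the cells such that
\begin{equation} \label{Phi}
\varphi(z+e_i)-\varphi(z)=1-m(e)\qquad(i=1,2),
\end{equation}
where $e$ is the link between the cells $z$ and $z+e_i$. The average of $m$ is $2q\rho$ on the vertical links and $2p\rho$ on the horizontal links. Therefore $\varphi(x,y)-\alpha x-\beta y$ is doubly periodic, where
\[
\alpha=1-2q\rho>0,\qquad \beta=1-2p\rho>0 .
\]

Write $z'\le z$ for the coordinatewise order, and define
\[
\psi(z)=\max_{z'\le z}\varphi(z').
\]
The maximum exists because $\alpha,\beta>0$, and $\psi-\varphi$ is doubly periodic. The increments in \eqref{Phi} are at most $1$, so $\psi(z+e_i)-\psi(z)\in\{0,1\}$. Since cells are denoted by their lower left corners, $\psi$ is also a function on the points. For a link $e$ with endpoints $z$ and $z+e_i$, put
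\[
\omega(e)=\psi(z+e_i)-\psi(z).
\]

Finally, a link is \emph{lost} if it lies on a frame but on no piece, and a point is a \emph{hole} if it lies on no piece. Each codeword accounts for at most $4J$ lost links. By (A), every hole is an endpoint of a lost link. Thus the density of the holes among the points is at most $8J\rho$.

\subsection{The main theorem} \label{PeriodicMain}

For a doubly periodic function $f$ on the links, let $\langle f\rangle$ be the sum of its average on the horizontal links and its average on the vertical links. The first lemma says that the links with $\omega=1$ are on average covered almost fully. The second one limits how many of them a single frame can cover.

\begin{lemma} \label{CoverLemma}
We have $\langle\omega\rangle\le\langle\omega m\rangle+16J\rho$.
\end{lemma}

\begin{lemma} \label{GrowthLemma}
For every $z\in\Z^2$, we have $\psi(z+(L,L))-\psi(z)\le L/2+O(\sqrt{JL})$.
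\end{lemma}

\begin{thm} \label{PeriodicThm}
There is an absolute constant $\kappa$ with the following property. If an $r$-identifying code $C$ in $G_S$ has a period $\bt$ with $d(\bt,(2r,0))\le j$, then
\[
D(C)\ge\frac{2}{5r+\kappa\sqrt{(j+1)r}} .
\]
\end{thm}
\begin{proof}
We make the reductions described above. The frame of $c=(a,b)$ consists of two increasing paths from $(a,b)$ to $(a+L,b+L)$. Hence the sum of $\omega$ over its links is $2\bigl(\psi(a+L,b+L)-\psi(a,b)\bigr)$. Passing from the sides to the pieces changes this sum by at most $4J$. By Lemma~\ref{GrowthLemma},
\[
\langle\omega m\rangle\le\rho\bigl(L+O(\sqrt{JL})\bigr).
\]
On the other hand, since $\psi-\varphi$ is doubly periodic,
\[
\langle\omega\rangle=\alpha+\beta\ge 2-4(L+J)\rho .
\]
Lemma~\ref{CoverLemma} now gives $2\le\rho\bigl(5L+O(\sqrt{JL})\bigr)$. As $D(C)=2\rho$ and $L=2r+1$, the theorem follows.
\end{proof}

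\subsection{The proofs of the lemmas} \label{PeriodicProofs}

\begin{proof}[Proof of Lemma~\ref{CoverLemma}]
By symmetry, it suffices to show that the average of $\omega\cdot(1-m)$ on the horizontal links is at most the density of the holes.

Fix integers $x$ and $\lambda$. The integers $y$ with
\[
\psi(x,y)<\lambda\le\psi(x+1,y)
\]
form an interval $y_0\le y<y_1$. If it is nonempty, we call the corresponding links from $(x,y)$ to $(x+1,y)$ a \emph{run}. The runs partition the horizontal links with $\omega=1$. Their lengths are bounded, because $\psi(x,y)-\alpha x-\beta y$ is bounded and $\beta>0$. By \eqref{Phi}, the sum of $1-m(e)$ over a run equals
\begin{equation} \label{Run}
\varphi(x,y_1-1)-\varphi(x,y_0-1).
\end{equation}
The first term is at most $\psi(x,y_1-1)\le\lambda-1$.

To estimate the second term, let $z=(x+1,y_0)$. We have $\psi(z)\ge\lambda$, whereas $\psi(z-e_1)<\lambda$ and $\psi(z-e_2)<\lambda$. Consequently $\varphi(z)=\psi(z)=\lambda$. By \eqref{Phi},
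\[
\varphi(x,y_0-1)=\lambda-2+\mu,
\]
where $\mu$ is the common value of the two sides of \eqref{Balance} at the point $z$. If $z$ is not a hole, then $\mu\ge1$ and \eqref{Run} is at most $0$. If $z$ is a hole, then \eqref{Run} is at most $1$. The point $z$ determines $x$ and $\lambda$, and hence the run. Summing over the runs proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{GrowthLemma}]
We first count the lost links. On any line, the components of the union of the pieces have length at least $L-J\ge L/2$, and every lost link is within distance $J$ of an end of a component. A segment of length $O(L)$ thus contains $O(J)$ lost links. Hence a square of side $O(L)$ contains $O(JL)$ lost links.

Let $w$ be a white cell, and let $\ell(w)$ be the number of its lost links. By (B), at most $1+\ell(w)$ of its links have $m=0$. Adding \eqref{Phi} over its four links, we get
\begin{equation} \label{White}
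\varphi(w+e_1)+\varphi(w+e_2)-\varphi(w-e_1)-\varphi(w-e_2)\le 1+\ell(w).
\end{equation}
The left-hand sides telescope along a diagonal $w,\ w+(1,1),\ w+(2,2),\dots$ of white cells.

Choose $z'\le z+(L,L)$ with $\varphi(z')=\psi(z+(L,L))$, and put $h=\lceil\sqrt{JL}\,\rceil$. There are $h$ integers $s$ with $0\le s<2h$ for which the cells
\[
w_i=z'-(s,0)-(i,i),\qquad i=1,\dots,L,
\]
are white. These $h$ diagonals have no links in common and lie in a square of side $O(L)$. For one of them, therefore, $\sum_i\ell(w_i)=O(JL/h)=O(h)$. Summing \eqref{White} along this diagonal gives
\[
\varphi(w_1+e_1)+\varphi(w_1+e_2)\le\varphi(w_L-e_1)+\varphi(w_L-e_2)+L+O(h).
\]
The cell $z'$ is reached from each of $w_1+e_1$ and $w_1+e_2$ by at most $2h$ steps right or up. So both terms on the left are at least $\varphi(z')-2h$. Moreover $w_L\le z$, so both values of $\varphi$ on the right are at most $\psi(z)$. Hence $2\varphi(z')\le2\psi(z)+L+O(h)$, as required.
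\end{proof}

\section{The constructions} \label{Constructions}

We continue to describe a codeword by the lower left corner $(a,b)$ of its frame.

\begin{thm} \label{LocalConstr}
For every $r\ge1$, there is a local $r$-identifying code in $G_S$ with density $1/(3r)$.
\end{thm}
\begin{proof}
Let $C_0$ consist of the pairs $(a,b)$ with $a\equiv b\pmod2$ such that either
\begin{itemize}
\item $0\le b\le r-1$ and $a\equiv 2b$ or $2b+1\pmod L$, or
\item $b=0$ and $a\equiv 2r\pmod L$.
\end{itemize}
Put $C=C_0+\Z(3r,3r)$. Each residue of $a$ modulo $L$ occurs with exactly one value of $b$, and then $a$ runs through one residue class modulo $2L$. Hence there are $L$ codewords per $2L\cdot3r$ cells, and $D(C)=1/(3r)$.

It also follows that every vertical line carries a side of a codeword of $C_0$. This side covers the heights from $r-1$ to $L$. For fixed $b$, the codewords of the first kind are alternately $L+1$ and $L-1$ apart, so their horizontal sides cover all points at the heights $b$ and $b+L$. Thus all points with $0\le y\le3r$ are covered. By Lemma~\ref{FrameLemma}(i), adjacent vertices are separated.

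It remains to check that every black cell $(x,y)$ with $0\le y<3r$ lies in a square. For fixed $b$, the squares of the first kind contain all cells with $b\le y\le b+2r$, except those with $x\equiv 2b\pmod L$ and $x\not\equiv b\pmod 2$. For $b=0$, the exceptional cells lie in the squares of the second kind. This settles $0\le y\le 2r$. For $y=b+2r$, the exceptional cells are white, which settles $2r\le y<3r$.
\end{proof}

\begin{remark}
The condition $a\equiv b\pmod 2$ was not used in Lemmas~\ref{ShareLemma} and \ref{PointLemma}. They therefore show that every covering of $\Z^2$ by translates of a frame has density at least $1/(3L+1)$. For this problem the bound is exact. Take the corners $(a,b)$ with $0\le b\le r$ and $a\equiv2b\pmod{L+1}$, and repeat them with the period $(0,3r+2)$. As in the proof above, their frames cover all points, and the density is $1/(6r+4)=1/(3L+1)$.
\end{remark}

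The asymptotic density in the next theorem is that of Honkala and Lobstein \cite{hl}, and we claim no novelty for it. The proof is included to verify that this density is reached under the hypothesis of Theorem~\ref{PeriodicThm}.

\begin{thm} \label{PeriodicConstr}
Let $r\ge7$ and $k=\lfloor(r-1)/2\rfloor$. There is an $r$-identifying code in $G_S$ with the period $(4k,0)$ and the density $1/(5k)$.
\end{thm}
\begin{proof}
Put $\varepsilon=L-4k\in\{3,5\}$. Let $\Lambda$ be the lattice generated by $t_1=(2k,-2k)$ and $t_2=(4k,6k)$, and let
\[
C=\{(2s,2s)\mid 0\le s<2k\}+\Lambda .
\]
There are $2k$ codewords per $20k^2$ cells, so $D(C)=1/(5k)$. The period $2t_1$ corresponds to $(4k,0)$ in $G_S$. The code is symmetric under interchanging the coordinates.

\emph{The $I$-sets are nonempty.} Modulo $\Lambda$, a cell $(x,y)$ satisfies $2k\le x+y<12k$ and $|x-y|\le2k$. Then $0\le x,y<7k$. The cell lies in the square of $(2s,2s)$, where $2s$ is the largest even integer not exceeding $\min\{x,y,4k-2\}$.

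\emph{The open links.} Call a link even or odd according to the parity of the line containing it. Left and bottom sides lie on even lines, and right and top sides on odd lines. For even $x$ with $4k\le x\le6k-2$, the codewords with $a=x$ are those with $b\equiv x-8k$ or $x-4k\pmod{10k}$. Hence, modulo $\Lambda$, the open even vertical links lie in
\[
P_0=\{(x,y)\mid 4k\le x\le6k-2,\ \ \varepsilon\le y-x\le2k\}.
\]
The open odd vertical links lie, modulo $\Lambda$, in
\[
P_1=P_0+(L,0)-t_1=\{(x,y)\mid 6k+\varepsilon\le x\le8k+\varepsilon-2,\ \ 0\le y-x\le2k-\varepsilon\}.
\]
The open horizontal links lie in the mirror images of these sets.

On all four sets, $8k+\varepsilon\le x+y\le18k+\varepsilon-4$. The sum $x+y$ is preserved by $t_1$ and increased by $10k$ by $t_2$. Call two links \emph{close} if the values of $x+y$ at their midpoints differ by at most $3$. Two close open links then lie in translates with the same coefficient of $t_2$. Let $\eta(e)$ be the value of $y-x$ at the midpoint of $e$. After the common multiple of $t_2$ is subtracted, $\eta$ lies modulo $4k$ in the following intervals:
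\[
\begin{array}{l|cc}
 & \text{even} & \text{odd}\\ \hline
\text{vertical} & [\varepsilon,\,2k] & [0,\,2k-\varepsilon]\\
\text{horizontal} & [2k,\,4k-\varepsilon] & [2k+\varepsilon,\,4k]
\end{array}
\]
Consequently, for close open links $e$ and $f$, with $e$ vertical and $f$ horizontal:
\begin{itemize}
\item[(1)] if their parities differ, then $\eta(e)\ne\eta(f)$;
\item[(2)] if both are even, then $\eta(e)-\eta(f)\notin\{1,3\}$;
\item[(3)] if both are odd, then $\eta(f)-\eta(e)\ne1$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(4)] two opposite links of a cell are never both open.
\end{itemize}
Indeed, two such vertical links would lie in translates of $P_0$ and $P_1$ by the same vector of $\Lambda$, but the $x$-ranges of $P_0$ and $P_1$ are more than $1$ apart. The horizontal case is symmetric.

\emph{The $I$-sets are different.} Suppose that two different black cells $\bu=(x,y)$ and $\bv=(x',y')$, with $x\le x'$, have the same $I$-set. They lie in a common square, so $|x-x'|<L$ and $|y-y'|<L$. A left side between them that passes through the row of $\bv$ would separate them. So would a right side between them that passes through the row of $\bu$.

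Therefore every even vertical line between the cells has an open link in the row of $\bv$, and every odd one has an open link in the row of $\bu$. Likewise, every even horizontal line between them has an open link in the column of the upper cell, and every odd one in the column of the lower cell. If $y=y'$ or $x=x'$, this contradicts (4). Otherwise there are three cases.
\begin{itemize}
\item Let $x'$ be even. If $y<y'$, the left and bottom links of $\bv$ contradict (2). If $y>y'$, the left and top links of $\bv$ contradict (1).
\item Let $x'$ be odd, $x'-x\ge2$ and $|y-y'|\ge2$. Let $e$ be the link on the vertical line $x'-1$ in the row of $\bv$. If $y<y'$, then $e$ and the link on the horizontal line $y'-1$ in the column of $\bv$ contradict (2). If $y>y'$, then $e$ and the link on the horizontal line $y'+2$ in that column contradict (1).
\item Let $x'$ be odd, and let $x'-x=1$ or $|y-y'|=1$. Then $x$ and $y$ are even. If $y<y'$, the right and top links of $\bu$ contradict (3). If $y>y'$, the right and bottom links of $\bu$ contradict (1).
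\end{itemize}
Hence $C$ is $r$-identifying.
\end{proof}

Since $d((4k,0),(2r,0))\le4$ and $5k\ge(5r-10)/2$, Theorems~\ref{PeriodicThm} and \ref{PeriodicConstr} together give the optimal density $(2/5+o(1))/r$ whenever $j\ge4$ and $j=o(r)$.

\begin{thebibliography}{99}

\bibitem{bhl} Y.~Ben-Haim and S.~Litsyn. Exact minimum density of codes identifying vertices in the square grid. \emph{SIAM J. Discrete Math.}, 19:69--82, 2005.

\bibitem{chhl} I.~Charon, I.~Honkala, O.~Hudry and A.~Lobstein. General bounds for identifying codes in some infinite regular graphs. \emph{Electron. J. Combin.}, 8(1):R39, 2001.

\bibitem{chl} I.~Charon, O.~Hudry and A.~Lobstein. Identifying codes with small radius in some infinite regular graphs. \emph{Electron. J. Combin.}, 9(1):R11, 2002.

\bibitem{hll} P.~Herva, T.~Laihonen and T.~Lehtil\"a. Optimal local identifying and local locating-dominating codes. \emph{Fund. Inform.}, 191(3--4), 2024. arXiv:2302.13351.

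\bibitem{hl} I.~Honkala and A.~Lobstein. On the density of identifying codes in the square lattice. \emph{J. Combin. Theory Ser. B}, 85:297--306, 2002.

\bibitem{hjl} O.~Hudry, V.~Junnila and A.~Lobstein. On Iiro Honkala's contributions to identifying codes. \emph{Fund. Inform.}, 191(3--4), 2024. arXiv:2402.08264.

\bibitem{jun} V.~Junnila. New lower bound for $2$-identifying code in the square grid. arXiv:1202.0671, 2012.

\bibitem{kcl} M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory}, 44:599--611, 1998.

\bibitem{ms} R.~Martin and B.~Stanton. Lower bounds for identifying codes in some infinite grids. \emph{Electron. J. Combin.}, 17(1):R122, 2010.

\bibitem{slater} P.~J.~Slater. Fault-tolerant locating-dominating sets. \emph{Discrete Math.}, 249:179--189, 2002.

\end{thebibliography}

\end{document}
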